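\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[square]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\defn}[1]{\textbf{#1}}

\title{Balanced walkers with local memory on $\Z^d$ are recurrent exactly when $d\leq2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A walker with local memory picks each step by consulting only its earlier departures from the site it occupies. The Eulerian walker, or rotor walk, is the deterministic example, and Propp asked whether it is recurrent on $\Z^2$ and transient in higher dimensions. We prove this dichotomy for every walker with local memory whose steps are conditionally centered and uniformly elliptic, in every stationary environment. In particular, the horizontal--vertical walk is recurrent for every flip probability in $(0,1)$. We also show that this walk converges to Brownian motion from every initial configuration. The main tool is an exact formula, valid on any graph, which expresses the law of the number of returns through the Green function of a Markov chain. Finally, we refute a prediction of Bou-Rabee and Peres by constructing a harmonically embedded periodic plane graph on which the Eulerian walker is transient.
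\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Put a stack of arrows at every vertex of a graph, and let a walker follow and then discard the top arrow wherever it stands. Independent uniform arrows give simple random walk. Stacks that run periodically through the neighbors give the \defn{Eulerian walker} of \citet{PDDK}, also called rotor walk. Both are \defn{walkers with local memory}: different stacks are independent, but the arrows within one stack need not be.

Propp asked whether the Eulerian walker obeys P\'olya's dichotomy, with recurrence in the plane and transience in higher dimensions; see \citet[Section~1]{FGLP}. \citet{BP} recently proved recurrence, together with a shape theorem, for the clockwise walker on $\Z^2$ with independent uniform initial rotors. Their proof uses the periodicity of the stacks. For random stacks, recurrence in the plane has been open even when the walker is a martingale. We establish the dichotomy for all uniformly elliptic martingales with local memory, whatever the dependence within a stack.

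\subsection{Main results}\label{ssec:main}

Let $G=(V,E)$ be a connected, locally finite graph. A \defn{stack} at $x\in V$ is a sequence $\xi_x=(\xi_x(1),\xi_x(2),\ldots)$ of neighbors of $x$. On its $j$th visit to $x$, the walker $(X_t)_{t\geq0}$ jumps to $\xi_x(j)$. A \defn{mechanism} $\nu=(\nu_x)_{x\in V}$ prescribes the law of each stack, and the stacks are sampled independently. For a finite, possibly empty, word $h$ with which $\xi_x$ begins with positive probability, write
\[
p_x(y\mid h)\coloneqq\nu_x\{\xi_x(|h|+1)=y\mid \xi_x\text{ begins with }h\}\,.
\]
This is the chance of stepping to $y$ when the earlier departures from $x$ were $h$.

A mechanism on $\Z^d$ is \defn{balanced} and \defn{$\kappa$-elliptic}, for some $\kappa>0$, if
\begin{equation}\label{eq:balanced}
p_x(x+e\mid h)=p_x(x-e\mid h)\geq\kappa
\end{equation}
for all $x$, $h$ and unit lattice vectors $e$. We allow $\nu$ to be random, in which case the stacks are independent given $\nu$ and $\P$ includes the randomness of $\nu$. We call $\nu$ \defn{stationary} if its law is translation invariant.

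The walker is \defn{recurrent} if each vertex receives infinitely many visits, and \defn{transient} if none does. Start it at the origin. Let $N_L$ count its visits to the origin before it leaves $[-L,L]^d$, and let $R_t\coloneqq\{X_0,\ldots,X_t\}$. When $d=1$, condition \eqref{eq:balanced} forces simple random walk, so we take $d\geq2$.

\begin{theorem}\label{thm:main}
Let $\nu$ be a stationary mechanism on $\Z^d$ that is almost surely balanced and $\kappa$-elliptic. There are $c,C,\gamma>0$, depending only on $d$ and $\kappa$, such that the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $d=2$, the walker is almost surely recurrent. For all integers $L\geq2$ and $K\geq1$,
\[
\P\{N_L\leq K\}\leq C\Bigl(\frac K{\log L}\Bigr)^{\gamma}
\qquad\text{and}\qquad
c\log L\leq\E N_L\leq C\log L\,.
\]
\item If $d\geq3$, the walker is almost surely transient, and $\E N_L\leq C$ for all $L$.
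\end{enumerate}
\end{theorem}

For example, in the \defn{horizontal--vertical walk} each site of $\Z^2$ is labeled by an axis. At every visit the label flips with probability $q$, and the walker then takes a fair step along the labeled axis. \citet{Chan} proved recurrence for independent uniform labels when $1/3<q\leq1$, and smaller $q$ remained open. Theorem~\ref{thm:main} gives recurrence for every $q\in(0,1)$ and every stationary law of the labels. It also covers the walker that uses a law $\mu_j$ on its $j$th visit to each site, for any sequence $(\mu_j)$ of balanced $\kappa$-elliptic laws.

If the stacks forget their past, we also obtain a scaling limit, with no stationarity assumption. On $\Z^2$, let $\eta_x(j)$ be the indicator that the $j$th arrow at $x$ is horizontal. A deterministic mechanism is \defn{$(\lambda,J)$-mixing} if, for all $x$ and $j\geq0$,
\begin{equation}\label{eq:mixing}
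\sum_{n\geq1}\bigl|\E[\eta_x(j+n)\mid\xi_x(1),\ldots,\xi_x(j)]-\lambda\bigr|\leq J\qquad\text{almost surely.}
\end{equation}

\begin{theorem}\label{thm:clt}
Let $\nu$ be a balanced, $\kappa$-elliptic, $(\lambda,J)$-mixing mechanism on $\Z^2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $\E|R_t|=o(t)$, and $\E|R_t|\geq ct/\log t$ for some $c>0$ and all $t\geq2$.
\item The process $(n^{-1/2}X_{\lfloor nt\rfloor})_{t\geq0}$ converges in law to Brownian motion with covariance matrix $\operatorname{diag}(\lambda,1-\lambda)$.
\end{enumerate}
\end{theorem}

This applies, with $\lambda=1/2$, to the horizontal--vertical walk with any $q\in(0,1)$ and any initial labels.

Theorem~\ref{thm:main} comes from an identity that needs no balance and holds on every graph. Fix a deterministic mechanism that is \defn{proper}, meaning that almost surely each neighbor of $x$ occurs infinitely often in $\xi_x$, for every $x$. Fix a finite set $D\subsetneq V$. For $x\in D$, let $\ell_D(x)$ be the number of visits to $x$ that the walker started at $x$ makes before leaving $D$. All these walkers read the same stacks, each starting afresh from the top. Let $H_x$ be the word formed by the first $\ell_D(x)-1$ arrows at $x$, and set
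\begin{equation}\label{eq:omega}
\omega(x,y)\coloneqq p_x(y\mid H_x)\,,\qquad x\in D\,.
\end{equation}
We call the Markov chain with this random kernel the \defn{exposed chain}. Write $g^\omega_D$ for its Green function, killed on leaving $D$.

\begin{theorem}[Return formula]\label{thm:formula}
For every $x\in D$ and every integer $j\geq1$,
\begin{equation}\label{eq:formula}
\E\bigl[g_D^\omega(x,x)\,\one\{\ell_D(x)=j\}\bigr]\leq\P\{\ell_D(x)\geq j\}\,.
\end{equation}
Equality holds if $p_z(y\mid h)>0$ for all neighbors $z\sim y$ and all words $h$.
\end{theorem}

For a Markov chain, \eqref{eq:formula} says that the number of visits is geometric. Its strength in general is that one kernel $\omega$ serves all starting points at once.

It is natural to ask whether centering on average could replace the conditional centering in \eqref{eq:balanced}. An embedding is \defn{harmonic} if each vertex lies at the mean of its neighbors. Then a uniform rotor produces a centered step, and so does a full turn of the rotor. \citet[Problem~1]{BP} predicted that their theorem, including recurrence, extends to harmonic embeddings of doubly periodic plane graphs. This is false.

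\begin{proposition}\label{prop:harmonic}
There is a harmonically embedded doubly periodic plane graph on which the clockwise Eulerian walker with independent uniform initial rotors is almost surely transient.
\end{proposition}

The Eulerian walker is neither balanced nor elliptic, so Theorem~\ref{thm:main} does not apply to it. We do not settle its transience on $\Z^3$, nor its range on the triangular lattice. Section~\ref{sec:open} lists further cases that the method does not reach.

\subsection{Proof overview}\label{ssec:overview}

A martingale can be steered. A planar walker that favors radial steps escapes, and a walker in $\Z^3$ that favors tangential steps returns. We must show that local memory cannot steer in this way around a typical starting point. There are three steps.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item We replace the walker by the exposed chain, which has no memory.
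\item We estimate the Green function of an arbitrary balanced chain, on average over the diagonal.
\item We use stationarity to pass from the average to the origin.
\end{enumerate}

\medskip
\noindent\textbf{Step 1.} The words $H_x$ are exactly the arrows removed by Wilson's cycle popping in $D$. The probability of a given family of words therefore carries a determinant, the chance that the arrows underneath form no cycle. If popping at $x$ is stopped at a prescribed depth, this determinant is replaced by a minor. The ratio of the two is $g^\omega_D(x,x)$, which gives Theorem~\ref{thm:formula} (Section~\ref{sec:basic}).

\medskip
\noindent\textbf{Step 2.} We know nothing about the law of $\omega$, except that $\omega$ is balanced and elliptic. At a single site its Green function can be very different from that of simple random walk. However, the Harnack inequality compares the returns to $x$ from distance $r$ with the visits to $x$ from one fixed point at that distance. Summing over $x$ in a cube of side $r$ then gives an occupation time, which has order $r^2$. Each scale thus contributes order $r^{2-d}$ per site (Section~\ref{sec:environments}).

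\medskip
\noindent\textbf{Step 3.} Summing the return formula over $j$ gives $\E\ell_D(x)=\E g_D^\omega(x,x)$, which is bounded on average when $d\geq3$. Summing only over $j\leq K$ shows that the sites with $\ell_D(x)\leq K$ have a total Green function of at most $K|D|$ in expectation. In the plane, every set of positive density in the bulk has total Green function of order $|D|\log|D|$. These sites must therefore be rare (Section~\ref{sec:reduction}).

\medskip
Theorem~\ref{thm:clt} uses the occupation estimate of Step~2 to show that consecutive pieces of the range overlap (Section~\ref{sec:range}). Proposition~\ref{prop:harmonic} is proved in Section~\ref{sec:harmonic}.

\subsection{Related work}\label{ssec:related}

Stacks of instructions go back to \citet{DF}, and cycle popping is due to \citet{Wilson}. Randomized rotors on $\Z$ were studied by \citet{HLS}. \citet{CGLL} introduced random walks with local memory and proved invariance principles for martingale mechanisms. Their results apply when the step covariance does not depend on the rotor, or when the initial rotors follow a suitable spanning forest law. The closest earlier recurrence theorem is that of \citet{Chan}. His proof corrects the potential kernel by a function of the labels, a device we use in Lemma~\ref{lem:localtime}.

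\citet{BKS} introduced walks that use one centered law on first visits and another on later visits. \citet{PPS} showed that, for $d\geq3$, every adapted choice between two genuinely $d$-dimensional centered laws with enough moments is transient. They also built a recurrent walk on $\Z^3$ from three laws, so adaptedness alone is not enough for Theorem~\ref{thm:main}. Three-dimensional examples with degenerate laws were recently shown to be transient by \citet{PQ} and \citet{Qin}. The planar walk that moves horizontally on first visits and vertically afterwards has sublinear range \citep{PSS,AHR}. Our proof of Theorem~\ref{thm:clt}(i) is in the spirit of those papers.

Without memory, our model is random walk in a balanced random environment \citep{Lawler82}. There the dichotomy is known by an argument of Kesten; see \citet[Section~3.3]{Zeitouni} and \citet{GZ}. Lemma~\ref{lem:occupation} is a lattice form of a classical estimate going back to Krylov and Safonov; see \citet{FS}. The averaged bounds of Proposition~\ref{prop:trace} are closely related to the heat kernel estimates of \citet{Escauriaza} and \citet{Mustapha}. We derive both directly from the maximum principle and the Harnack inequality.

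\subsection{Notation and conventions}

\begin{itemize}
\item A \defn{cube} of side $r$ is a translate $Q$ of $\{0,\ldots,r-1\}^d$. For odd $m$, $mQ$ is the concentric cube of side $mr$. We write $B(x,r)\coloneqq x+[-r,r]^d\cap\Z^d$.
\item An \defn{environment} is a nearest-neighbor kernel $\omega$ on $\Z^d$ with $\omega(x,x+e)=\omega(x,x-e)\geq\kappa$.
\item $g_S(y,x)$ is the expected number of visits to $x$ by the chain started at $y$ and killed on leaving $S$. We set $g_S(y,A)\coloneqq\sum_{x\in A}g_S(y,x)$.
\item The positive constants $c$ and $C$ may differ between occurrences. In Sections~\ref{sec:reduction} and~\ref{sec:environments} they depend only on $d$ and $\kappa$.
\end{itemize}

\section{Basic facts}\label{sec:basic}

In this section we prove Theorem~\ref{thm:formula}. The mechanism is deterministic and proper, and $D\subsetneq V$ is finite. Elliptic mechanisms are proper, by the conditional Borel--Cantelli lemma. For a proper mechanism, if one vertex is visited infinitely often then so are its neighbors. Hence the walker is either recurrent or transient, and it always leaves $D$.

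\subsection{Cycle popping}

The top arrows at the vertices of $D$ form a directed graph. To \defn{pop} a directed cycle in $D$ is to discard the top arrow at each of its vertices. The following lemma is deterministic and holds for arbitrary stacks.

\begin{lemma}[\citealp{Wilson}; see \citealp{LP}, Section~4.1]\label{lem:wilson}
If every sequence of pops is finite, then all maximal sequences of pops discard the same arrows.
\end{lemma}

\begin{lemma}\label{lem:heap}
Almost surely, every sequence of pops is finite, and a maximal one discards exactly the word $H_x$ at each $x\in D$.
\end{lemma}

\begin{proof}
If an arrow from $x$ to $y$ is discarded, then $y\in D$ and an arrow at $y$ is discarded too. In an infinite sequence of pops, the vertices that lose infinitely many arrows would therefore form a nonempty subset of $D$ closed under taking neighbors. This is impossible, since $G$ is connected.

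Start at $x$, follow the top arrows, and pop a cycle whenever the path closes one. The top arrow at the current position is always the first unused one, so this reproduces the trajectory of the walker. When the walker leaves $D$, it has used $\ell_D(x)$ arrows at $x$, and all but the last have been discarded. The top arrows now lead from $x$ out of $D$, so no later cycle contains $x$. Lemma~\ref{lem:wilson} completes the proof.
\end{proof}

\subsection{The return formula}

Call a family of words $h=(h_z)_{z\in D}$ a \defn{heap} if, for stacks beginning with these words, some sequence of pops discards exactly $h$. This is a property of $h$ alone. Let $w(h)$ be the probability that the stacks begin with $h$. We consider only heaps with $w(h)>0$. For $S\subseteq D$, put
\[
\Delta_S(h)\coloneqq\det\bigl(\one\{z=y\}-p_z(y\mid h_z)\bigr)_{z,y\in S}\,.
\]
Given that the stacks begin with $h$, the next arrows are independent with laws $p_z(\cdot\mid h_z)$. By the matrix-tree theorem, $\Delta_S(h)$ is the conditional probability that they form no cycle inside $S$.

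\begin{proof}[Proof of Theorem~\ref{thm:formula}]
By Lemma~\ref{lem:heap}, $H=(H_z)_{z\in D}$ is a heap. It equals a given heap $h$ exactly when the stacks begin with $h$ and the next arrows form no cycle in $D$. Thus
\begin{equation}\label{eq:heaplaw}
\P\{H=h\}=w(h)\Delta_D(h)\,.
\end{equation}

Now redirect the $j$th arrow at $x$ to a vertex outside $D$. This arrow can never be discarded. The sequences of pops for the new stacks are precisely those for the old stacks that discard at most $j-1$ arrows at $x$. In particular they are finite, and by Lemma~\ref{lem:wilson} the maximal ones discard a well-defined heap $H'$. By Lemma~\ref{lem:heap}, $|H'_x|=j-1$ if and only if $\ell_D(x)\geq j$.

Let $h$ be a heap with $|h_x|=j-1$. Then $H'=h$ exactly when the stacks begin with $h$ and the next arrows form no cycle in $D\setminus\{x\}$. Summing over such heaps gives
\begin{equation}\label{eq:frozen}
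\P\{\ell_D(x)\geq j\}=\sum_{h:\,|h_x|=j-1}w(h)\Delta_{D\setminus\{x\}}(h)\,.
\end{equation}

When $\Delta_D(h)>0$, Cramer's rule gives $g_D^\omega(x,x)=\Delta_{D\setminus\{x\}}(h)/\Delta_D(h)$ on the event $\{H=h\}$. By \eqref{eq:heaplaw}, the left side of \eqref{eq:formula} is therefore the sum in \eqref{eq:frozen} restricted to heaps with $\Delta_D(h)>0$. All terms are nonnegative, which proves the inequality. If every transition to a neighbor has positive probability, then $\Delta_D(h)>0$ for every heap, and equality holds.
\end{proof}

\section{From a Green function estimate to recurrence and transience}\label{sec:reduction}

This section deduces Theorem~\ref{thm:main} from a deterministic estimate, which we prove in Section~\ref{sec:environments}. Let $D$ be a cube whose side $M\geq64$ is a power of two, and let $D^\circ$ be the concentric cube of side $M/2$.

\begin{proposition}[The diagonal on average]\label{prop:trace}
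There is $\beta=\beta(\kappa)\geq1$ such that the following hold in every environment.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The sum $\sum_{x\in D}g_D(x,x)$ is at most $CM^2\log M$ if $d=2$, and at most $CM^d$ if $d\geq3$.
\item If $d=2$, then for every $A\subseteq D^\circ$,
\[
\sum_{x\in A}g_D(x,x)\geq c\Bigl(\frac{|A|}{M^2}\Bigr)^{\beta}M^2\log M\,.
\]
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Extend the exposed chain \eqref{eq:omega} by simple random walk outside $D$. By \eqref{eq:balanced}, the result is an environment. Theorem~\ref{thm:formula} holds with equality given $\nu$, and hence also after averaging over $\nu$. By stationarity, $\ell_{B(x,L)}(x)$ has the law of $N_L$ for every $x$.

For the upper bounds, choose $D$ with $4L\leq M\leq64L$. If $x\in D^\circ$, then $B(x,L)\subseteq D$, so $\E N_L\leq\E\ell_D(x)$. Summing \eqref{eq:formula} over $j$ and $x$ gives
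\[
|D^\circ|\,\E N_L\leq\sum_{x\in D}\E\ell_D(x)=\E\sum_{x\in D}g_D^\omega(x,x)\,.
\]
Proposition~\ref{prop:trace}(i) yields both upper bounds on $\E N_L$. When $d\geq3$, the origin is thus almost surely visited finitely often, and the walker is transient.

Now let $d=2$. After adjusting constants we may assume $L\geq64$. Choose $D$ with $L/2<M\leq L$, and set
\[
A\coloneqq\{x\in D^\circ:\ell_D(x)\leq K\}\,.
\]
Sum \eqref{eq:formula} over $j\leq K$ and $x\in D^\circ$. Proposition~\ref{prop:trace}(ii) and Jensen's inequality then give
\[
KM^2\geq\E\sum_{x\in A}g_D^\omega(x,x)\geq c\Bigl(\frac{\E|A|}{M^2}\Bigr)^{\beta}M^2\log M\,.
\]
For $x\in D^\circ$ we have $D\subseteq B(x,L)$, so $\P\{x\in A\}\geq\P\{N_L\leq K\}$. This proves the tail bound with $\gamma=1/\beta$. Letting $L\to\infty$ shows that the origin is visited infinitely often, so the walker is recurrent. Taking $K$ to be a small multiple of $\log L$, and using $N_L\geq1$, gives $\E N_L\geq c\log L$.
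\end{proof}

\section{Balanced environments}\label{sec:environments}

Fix an environment $\omega$. Since $|X_t-X_0|^2-t$ is a martingale, every cube $Q$ of side $r$ satisfies
\begin{equation}\label{eq:exit}
\operatorname{dist}(y,Q^c)^2\leq g_Q(y,Q)\leq Cr^2\,,\qquad y\in Q\,.
\end{equation}
A function $f$ is \defn{harmonic} at $x$ if $f(x)=\sum_y\omega(x,y)f(y)$. We use the discrete Aleksandrov maximum principle and the Harnack inequality in the following form.

\begin{theorem}[\citealp{KT}; see also \citealp{Lawler91}]\label{thm:KT}
Let $Q$ be a cube of side $r$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $A\subseteq Q$ and $y\in Q$, we have $g_Q(y,A)\leq Cr|A|^{1/d}$.
\item If $f\colon\Z^d\to[0,\infty)$ is harmonic on $3Q$, then $\max_Qf\leq C\min_Qf$.
\end{enumerate}
\end{theorem}

\subsection{Occupation times}

\begin{lemma}\label{lem:occupation}
Let $d=2$. There is $\beta=\beta(\kappa)\geq1$ such that, for every cube $Q$ whose side $r$ is a power of two, every $A\subseteq Q$ and every $y\in7Q$,
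\begin{equation}\label{eq:occupation}
g_{11Q}(y,A)\geq cr^2\bigl(|A|/|Q|\bigr)^\beta\,.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step~1.} We find $\varepsilon\in(0,1)$ such that $g_{11Q}(y,A)\geq cr^2$ whenever $|A|\geq(1-\varepsilon)|Q|$. For bounded $r$ this follows from ellipticity, so let $r$ be large, and let $z$ be the center of $Q$. If $|y-z|\leq r/4$, then \eqref{eq:exit} and Theorem~\ref{thm:KT}(a) give
\[
g_Q(y,A)\geq r^2/16-C\varepsilon^{1/2}r^2\geq r^2/32\,,
\]
provided $\varepsilon$ is small.

Choose $m$ with $2\kappa(m+2)\geq2$. By Taylor expansion, $|y-z|^{-m}$ is subharmonic where $|y-z|\geq r/4$, once $r$ is large. Points of $7Q$ satisfy $|y-z|<5r$. By optional stopping, the chain started at such a point comes within distance $r/4$ of $z$ before reaching distance $5.2r$ with probability at least $c$. Until then it stays in $11Q$. This proves the claim.

\emph{Step~2.} Let $A$ be nonempty. Call a dyadic subcube $Q'$ of $Q$ \defn{full} if $|A\cap Q'|\geq(1-\varepsilon)|Q'|$, and suppose that $Q$ is not full. Each site of $A$ is a full cube, so it lies in a maximal full cube. The dyadic parents of the maximal full cubes are not full. Let $P_1,P_2,\ldots$ be the maximal ones among these parents, and let $A^+$ be their disjoint union. Then $A\subseteq A^+\subseteq Q$ and
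\begin{equation}\label{eq:grow}
|A|\leq(1-\varepsilon)|A^+|\,.
\end{equation}

Each $P_i$ has a full child $Q_i$, of side $r_i$ say, with $P_i\subseteq3Q_i$ and $11Q_i\subseteq11Q$. Split the trajectory into excursions that begin on entering $P_i$ and end on leaving $11Q_i$. Each excursion spends expected time at most $Cr_i^2$ in $P_i$, by \eqref{eq:exit}. It spends expected time at least $cr_i^2$ in $A\cap Q_i$, by Step~1. Summing over excursions and over $i$ gives
\[
g_{11Q}(y,A^+)\leq C_0\,g_{11Q}(y,A)
\]
for a constant $C_0=C_0(\kappa)$.

Now replace $A$ by $A^+$ and repeat. By \eqref{eq:grow}, $Q$ becomes full after at most $\log(|Q|/|A|)/|\log(1-\varepsilon)|$ rounds. Step~1 then gives \eqref{eq:occupation}, for any $\beta\geq1$ with $\beta\geq\log C_0/|\log(1-\varepsilon)|$.
\end{proof}

In Section~\ref{sec:range} we need the same bound for walkers with memory.

\begin{lemma}\label{lem:adapted}
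In the setting of Lemma~\ref{lem:occupation}, let $(X_t)$ start in $7Q$, and suppose that each step has a balanced $\kappa$-elliptic law given the past. Then the expected time spent in $A$ before leaving $11Q$ is at least the right side of \eqref{eq:occupation}.
\end{lemma}

\begin{proof}
By compactness, some environment minimizes $\sum_yg_{11Q}(y,A)$. Let $f(y)\coloneqq g_{11Q}(y,A)$ in that environment. Take $x\in11Q$ and a balanced $\kappa$-elliptic step law $p$ at $x$, and put
\[
\delta\coloneqq\one_A(x)+\sum_yp(y)f(y)-f(x)\,.
\]
Substituting $p$ at $x$ changes $f$ by $\delta\,g'_{11Q}(\cdot,x)$, where $g'$ is the new Green function. Minimality forces $\delta\geq0$. Hence $f(X_t)+\sum_{s<t}\one_A(X_s)$ is a submartingale up to the exit time of $11Q$. That time has finite mean, so optional stopping and Lemma~\ref{lem:occupation} finish the proof.
\end{proof}

\subsection{The diagonal of the Green function}

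\begin{proof}[Proof of Proposition~\ref{prop:trace}]
For a power of two $r\geq2$, let
\[
\delta_r(x)\coloneqq g_{B(x,8r)}(x,x)-g_{B(x,4r)}(x,x)\,.
\]
By the strong Markov property, $\delta_r(x)$ is an average of $g_{B(x,8r)}(y,x)$ over points $y$ at $\ell^\infty$ distance $4r+1$ from $x$.

Let $Q$ be a cube of side $r$ containing $x$. These points $y$ lie in the shell $11Q\setminus5Q$, and $13Q\subseteq B(x,8r)\subseteq17Q$. The functions $g_{13Q}(\cdot,x)$ and $g_{17Q}(\cdot,x)$ are harmonic on $13Q\setminus3Q$. Since $d\geq2$, any two points of the shell are joined by a chain of boundedly many overlapping translates of $Q$ inside the shell. Fix a point $y_Q\in7Q\setminus5Q$. Theorem~\ref{thm:KT}(b) gives
\begin{equation}\label{eq:onepoint}
c\,g_{13Q}(y_Q,x)\leq\delta_r(x)\leq C\,g_{17Q}(y_Q,x)\qquad\text{for all }x\in Q\,.
\end{equation}

By \eqref{eq:onepoint} and \eqref{eq:exit}, $\sum_{x\in Q}\delta_r(x)\leq Cr^2$. For $r\leq M$, partition $D$ into $(M/r)^d$ cubes of side $r$ to get
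\[
\sum_{x\in D}\delta_r(x)\leq CM^dr^{2-d}\,.
\]
Moreover $g_D(x,x)\leq g_{B(x,8)}(x,x)+\sum_{2\leq r\leq M}\delta_r(x)$, where $r$ runs over powers of two, and the first term is bounded by \eqref{eq:exit}. Summing over $r$ proves~(i).

For~(ii), let $2\leq r\leq M/32$ and use the same partition. By \eqref{eq:onepoint}, Lemma~\ref{lem:occupation} and the convexity of $s\mapsto s^\beta$,
\[
\sum_{x\in A}\delta_r(x)\geq c\sum_Qr^2\Bigl(\frac{|A\cap Q|}{r^2}\Bigr)^\beta\geq cM^2\Bigl(\frac{|A|}{M^2}\Bigr)^\beta\,.
\]
For $x\in D^\circ$ we have $B(x,M/4)\subseteq D$, so $g_D(x,x)\geq\sum_{2\leq r\leq M/32}\delta_r(x)$. There are at least $c\log M$ terms in this sum, which proves~(ii).
\end{proof}

\section{Range and scaling limit}\label{sec:range}

Let $\mathcal M$ be the class of balanced, $\kappa$-elliptic, $(\lambda,J)$-mixing mechanisms on $\Z^2$. Constants may now also depend on $\lambda$ and $J$. Given the trajectory up to a finite stopping time, the unused parts of the stacks are independent, and their laws again form a mechanism in $\mathcal M$.

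Let $a_t$ be the probability, given the past, that the step from $X_t$ to $X_{t+1}$ is horizontal. Let $h_y(t)$ be the word of departures from $y$ before time $t$. Define
\[
\phi_y(h)\coloneqq\sum_{n\geq1}\bigl(\E[\eta_y(|h|+n)\mid\xi_y\text{ begins with }h]-\lambda\bigr)\,,
\]
so that $|\phi_y|\leq J$ by \eqref{eq:mixing}. By the tower property,
\begin{equation}\label{eq:corrector}
Z^y_t\coloneqq\sum_{s<t}\one\{X_s=y\}(a_s-\lambda)+\phi_y(h_y(t))-\phi_y(\varnothing)
\end{equation}
is a martingale. Its increments are at most $2J+1$ in absolute value, and they vanish unless the walker is at $y$.

\begin{lemma}\label{lem:localtime}
For $\nu\in\mathcal M$, $x\in\Z^2$ and $r\geq2$, we have $\E\ell_{B(x,r)}(x)\leq C\log r$.
\end{lemma}

\begin{proof}
We may take $x=0$. Write $\partial_i^2f(y)\coloneqq f(y+e_i)+f(y-e_i)-2f(y)$. Let $\psi$ be the potential kernel of the symmetric walk that steps horizontally with probability $\lambda$. By \citet[Section~4.4]{LL}, $\psi(0)=0$ and
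\[
\tfrac\lambda2\partial_1^2\psi+\tfrac{1-\lambda}2\partial_2^2\psi=\one_{\{0\}}\,,\qquad
\psi(y)\leq C\log(2+|y|)\,,\qquad
|\partial_i^2\psi(y)|\leq C(1+|y|)^{-2}\,.
\]
Put $b\coloneqq\frac12(\partial_1^2\psi-\partial_2^2\psi)$. Given the past, $\psi(X_{t+1})-\psi(X_t)$ has mean $\one\{X_t=0\}+(a_t-\lambda)b(X_t)$. The exit time $\sigma$ of $B(0,r)$ has finite mean, so
\[
\E\ell_{B(0,r)}(0)=\E\psi(X_\sigma)-\sum_{y\in B(0,r)}b(y)\,\E\sum_{s<\sigma}\one\{X_s=y\}(a_s-\lambda)\,.
\]
By optional stopping in \eqref{eq:corrector}, the last expectation is at most $2J$ in absolute value. Both terms are therefore $O(\log r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Apply Lemma~\ref{lem:localtime}, with $r=t$, at the first visit to each site. This gives $t\leq C\log t\cdot\E|R_t|$, the lower bound in~(i).

For the upper bound, let $\rho(n)$ be the supremum of $\E|R_{n-1}|$ over $\mathcal M$. This sequence is subadditive, so $\rho(n)/n$ converges to $\rho_*\coloneqq\inf_n\rho(n)/n$. Suppose that $\rho_*>0$, and allow constants to depend on $\rho_*$. We show that, for a suitable integer $k$ and all large $n$,
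\begin{equation}\label{eq:loss}
\rho((k+1)n)\leq(k+1)\rho(n)-cn/\log n\,.
\end{equation}
Along $n=(k+1)^i$, the ratio $\rho(n)/n$ then drops by at least $c/i$ at step $i$. This is impossible, because $\sum1/i$ diverges.

Fix $\nu\in\mathcal M$, and set $A\coloneqq R_{n-1}$ and $A'\coloneqq\{X_n,\ldots,X_{(k+1)n-1}\}$. Then
\[
\E|A\cup A'|\leq\E|A|+k\rho(n)-\E|A\cap A'|\,.
\]
If $\E|A|\leq\rho_*n/2$, this is at most the right side of \eqref{eq:loss}. Otherwise $\P\{|A|\geq\rho_*n/4\}\geq\rho_*/4$. By Doob's inequality, there is a cube $Q$ of dyadic side at most $C\sqrt n$ such that, with probability at least $\rho_*/8$, both $|A|\geq\rho_*n/4$ and $R_n\subseteq Q$ hold. Condition on a trajectory up to time $n$ in this event.

Let $\sigma$ be the further time needed to leave $11Q$. By Lemma~\ref{lem:adapted}, the expected time spent in $A$ during these $\sigma$ steps is at least $c_1n$, where $c_1>0$ does not depend on $k$. The mean exit time is at most $Cn$ given any past, so $\E\sigma^2\leq Cn^2$. Hence $\E(\sigma-kn)^+\leq Cn/k\leq c_1n/2$ once $k$ is large. The first $\min\{\sigma,kn\}$ steps thus include at least $c_1n/2$ visits to $A$ in expectation.

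By Lemma~\ref{lem:localtime}, each site that is reached accounts for at most $C\log n$ of these visits in expectation. Therefore $\E|A\cap A'|\geq cn/\log n$. This proves \eqref{eq:loss}, and so $\rho_*=0$.

For~(ii), the martingale $\sum_yZ_t^y$ has bounded increments. Summing \eqref{eq:corrector} over $y$ and using~(i) gives
\[
\E\Bigl|\sum_{s<t}(a_s-\lambda)\Bigr|\leq C\sqrt t+2J\,\E|R_t|=o(t)\,.
\]
The walker is a martingale with unit steps. Its predictable quadratic variation is the diagonal matrix with entries $\sum_{s<t}a_s$ and $t-\sum_{s<t}a_s$. After division by $t$, this converges in probability to $\operatorname{diag}(\lambda,1-\lambda)$. The martingale functional central limit theorem \citep[Theorem~7.1.4]{EK} gives~(ii).
\end{proof}

\section{A harmonic plane graph on which the Eulerian walker is transient}\label{sec:harmonic}

Here each vertex carries a rotor, which the walker turns clockwise to the next edge and then follows. \citet[Section~6]{BP} force transience by attaching many leaves to each vertex of $\Z^2$. Leaves cannot be embedded harmonically, so we replace them by a fan held in place by two long paths. The counting argument is theirs, adapted to allow flow along these paths.

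Let $N,E,S,W$ denote the unit vectors, and fix a large integer $m$. For each $v\in\Z^2$, add a path $w_1,\ldots,w_m$ and join each $w_i$ to $v$. We call this the \defn{fan} of $v$. Join $w_1$ to $v+W$, and $w_m$ to $v+N$, by paths with $m$ interior vertices each, called \defn{connectors}. If each fan is contracted to its lattice vertex, then exactly one connector runs parallel to each lattice edge.

Keep the lattice vertices in place, and put every new vertex at the mean of its neighbors. The connectors are then straight. Also $w_i=v+\alpha_iW+\alpha_i'N$, where $\alpha_i$ and $\alpha_i'$ are the probabilities that simple random walk from $w_i$ first meets $\Z^2$ at $v+W$ and at $v+N$. Both are positive and their sum is less than one. As $i$ grows, $\alpha_i$ strictly decreases and $\alpha_i'$ strictly increases. Hence $w_1,\ldots,w_m$ appear in clockwise order around $v$, inside the triangle with corners $v$, $v+W$ and $v+N$, and no edges cross.

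By periodicity, the vectors $\sum_{y\sim x}(y-x)$ sum to zero as $x$ ranges over a fundamental domain. They vanish at all new vertices, so they vanish at the lattice vertex too. The embedding is therefore harmonic.

\begin{proof}[Proof of Proposition~\ref{prop:harmonic}]
Call a connector \defn{open} if the first departures from its interior vertices all point the same way. This has probability $2^{1-m}$. A lattice vertex is \defn{spoiled} if it is an endpoint of a lattice edge whose connector is open. It is \defn{bad} if it is spoiled or its initial rotor does not point into its own fan, and \defn{good} otherwise. A good vertex uses its lattice edges in the order $N,E,S,W$.

Start the walker at the origin $o$, and condition on its rotor pointing to $w_m$, so that the first step is north. Let $\mathcal G$ be the event that every finite $\ell^\infty$-connected set $U\subset\Z^2$ containing $o$ has fewer than $|U|/5$ bad vertices. There are at most $C^n$ such sets of size $n$. A set violating $\mathcal G$ requires at least $n/10$ of at most $5n$ independent events, each of probability at most $\varepsilon\coloneqq\max\{6/(m+6),2^{1-m}\}$. Hence
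\[
\P(\mathcal G^c)\leq\sum_{n\geq1}\bigl(32C\varepsilon^{1/10}\bigr)^n<1
\]
for large $m$. We show that on $\mathcal G$ the walker never returns to $o$.

Suppose it does, and let $F$ be the set of directed edges used up to the first return. No directed edge is used twice \citep[Lemma~2.1]{BP}, and $F$ has equal indegree and outdegree at every vertex. The net flow of $F$ along a connector is $0$ or $\pm1$, and it is $0$ unless the connector is open. So at an unspoiled lattice vertex, the lattice edges of $F$ alone have equal indegree and outdegree.

Let $k(v)$ be the number of lattice edges of $F$ leaving $v$, so that $k(o)=1$. Let $U$ be the $\ell^\infty$-component of $o$ among the vertices that are spoiled or satisfy $1\leq k(v)\leq3$. Only finitely many of its vertices are unspoiled, so $U$ is finite on $\mathcal G$. Write $b$ for the number of bad vertices in $U$.

A vertex $z\notin U$ that is $\ell^\infty$-adjacent to $U$ is unspoiled and has $k(z)\in\{0,4\}$. Its four lattice edges are therefore all unused, or all used in both directions. In particular, neighboring vertices of this kind have the same value of $k$. Within one nearest-neighbor component of $\Z^2\setminus U$, such vertices form a nearest-neighbor connected set \citep[Theorem~3]{Timar}. So $F$ contains either all or none of the lattice edges from $U$ to that component, and in both cases their displacements sum to zero.

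No net flow crosses the boundary of $U$, along lattice edges or connectors. After the fans are contracted, the net flow inside $U$ is thus a finite circulation, whose total displacement is zero. At most $2b$ connectors inside $U$ are open. Writing $s(x)\coloneqq x_1+x_2$, we conclude that
\[
\sum_{v\in U}\ \sum_{\substack{v\to w\in F\\ w\in\Z^2}}s(w-v)\leq2b\,.
\]
A good vertex of $U$ has $k(v)\in\{1,2,3\}$, and it contributes $1$, $2$ or $1$ to the left side. A bad vertex contributes at least $-2$. Hence $|U|-3b\leq2b$, which contradicts $\mathcal G$.

The walker is thus transient with positive probability. Transience does not depend on the starting vertex or on finitely many rotors \citep{AH}. By Kolmogorov's zero--one law it has probability one.
\end{proof}

\section{Open questions}\label{sec:open}

The return formula reduces the recurrence of a walker with local memory to a question about its exposed chain. We answered that question using only that the chain is balanced and elliptic. The first two problems appear to need information about its law.

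\begin{problem}[Degenerate steps]
Is the planar walk of \citet{BKS}, which moves horizontally on first visits and vertically afterwards, recurrent? Its exposed chain is balanced but not elliptic. The difficulty is to control long runs of vertical sites.
\end{problem}

\begin{problem}[Noisy Eulerian walkers]
Let the rotor turn clockwise with probability $1-\varepsilon$ and be resampled uniformly otherwise. Is the walker recurrent on $\Z^2$ for every $\varepsilon\in(0,1)$, when the initial rotors are independent and uniform? The return formula holds with equality, but the exposed chain has a random drift.
\end{problem}

\begin{problem}[Sharp rates]
In Theorem~\ref{thm:clt}, does $\E|R_t|$ have order $t/\log t$? For the horizontal--vertical walk with stationary labels, can one take $\gamma=1$ in Theorem~\ref{thm:main}?
\end{problem}

\begin{thebibliography}{99}

\bibitem[Angel et~al.(2023)]{AHR}
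O.~Angel, M.~Holmes, and A.~Ram\'irez. Balanced excited random walk in two dimensions. \emph{Ann. Probab.}, 51, 2023.

\bibitem[Angel and Holroyd(2012)]{AH}
O.~Angel and A.~E. Holroyd. Recurrent rotor-router configurations. \emph{J. Comb.}, 3:185--194, 2012.

\bibitem[Benjamini et~al.(2011)]{BKS}
I.~Benjamini, G.~Kozma, and B.~Schapira. A balanced excited random walk. \emph{C. R. Math. Acad. Sci. Paris}, 349:459--462, 2011.

\bibitem[Bou-Rabee and Peres(2026)]{BP}
A.~Bou-Rabee and Y.~Peres. Eulerian walkers on $\Z^2$ have range exponent $2/3$. arXiv:2608.23545, 2026.

\bibitem[Chan(2023)]{Chan}
S.~H. Chan. Recurrence of horizontal--vertical walks. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 59:578--605, 2023.

\bibitem[Chan et~al.(2021)]{CGLL}
S.~H. Chan, L.~Greco, L.~Levine, and P.~Li. Random walks with local memory. \emph{J. Stat. Phys.}, 184:Paper No.~6, 2021.

\bibitem[Diaconis and Fulton(1991)]{DF}
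P.~Diaconis and W.~Fulton. A growth model, a game, an algebra, Lagrange inversion, and characteristic classes. \emph{Rend. Sem. Mat. Univ. Politec. Torino}, 49:95--119, 1991.

\bibitem[Escauriaza(2000)]{Escauriaza}
L.~Escauriaza. Bounds for the fundamental solution of elliptic and parabolic equations in nondivergence form. \emph{Comm. Partial Differential Equations}, 25:821--845, 2000.

\bibitem[Ethier and Kurtz(1986)]{EK}
S.~N. Ethier and T.~G. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem[Fabes and Stroock(1984)]{FS}
E.~B. Fabes and D.~W. Stroock. The $L^p$-integrability of Green's functions and fundamental solutions for elliptic and parabolic equations. \emph{Duke Math. J.}, 51:997--1016, 1984.

\bibitem[Florescu et~al.(2014)]{FGLP}
L.~Florescu, S.~Ganguly, L.~Levine, and Y.~Peres. Escape rates for rotor walks in $\Z^d$. \emph{SIAM J. Discrete Math.}, 28:323--334, 2014.

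\bibitem[Guo and Zeitouni(2012)]{GZ}
X.~Guo and O.~Zeitouni. Quenched invariance principle for random walks in balanced random environment. \emph{Probab. Theory Related Fields}, 152:207--230, 2012.

\bibitem[Huss et~al.(2018)]{HLS}
W.~Huss, L.~Levine, and E.~Sava-Huss. Interpolating between random walk and rotor walk. \emph{Random Structures Algorithms}, 52:263--282, 2018.

\bibitem[Kuo and Trudinger(1990)]{KT}
H.-J. Kuo and N.~S. Trudinger. Linear elliptic difference inequalities with random coefficients. \emph{Math. Comp.}, 55:37--53, 1990.

\bibitem[Lawler(1982)]{Lawler82}
G.~F. Lawler. Weak convergence of a random walk in a random environment. \emph{Comm. Math. Phys.}, 87:81--87, 1982.

\bibitem[Lawler(1991)]{Lawler91}
G.~F. Lawler. Estimates for differences and Harnack inequality for difference operators coming from random walks with symmetric, spatially inhomogeneous, increments. \emph{Proc. London Math. Soc.}, 63:552--568, 1991.

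\bibitem[Lawler and Limic(2010)]{LL}
G.~F. Lawler and V.~Limic. \emph{Random Walk: A Modern Introduction}. Cambridge Univ. Press, 2010.

\bibitem[Lyons and Peres(2016)]{LP}
R.~Lyons and Y.~Peres. \emph{Probability on Trees and Networks}. Cambridge Univ. Press, 2016.

\bibitem[Mustapha(2006)]{Mustapha}
S.~Mustapha. Gaussian estimates for spatially inhomogeneous random walks on $\Z^d$. \emph{Ann. Probab.}, 34:264--283, 2006.

\bibitem[Peres et~al.(2013)]{PPS}
Y.~Peres, S.~Popov, and P.~Sousi. On recurrence and transience of self-interacting random walks. \emph{Bull. Braz. Math. Soc.}, 44:841--867, 2013.

\bibitem[Peres and Qin(2026)]{PQ}
Y.~Peres and S.~Qin. Transience of a balanced excited random walk with vertical motion on return visits. arXiv:2611.41119, 2026.

\bibitem[Peres et~al.(2016)]{PSS}
Y.~Peres, B.~Schapira, and P.~Sousi. Martingale defocusing and transience of a self-interacting random walk. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 52:1009--1022, 2016.

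\bibitem[Priezzhev et~al.(1996)]{PDDK}
V.~B. Priezzhev, D.~Dhar, A.~Dhar, and S.~Krishnamurthy. Eulerian walkers as a model of self-organized criticality. \emph{Phys. Rev. Lett.}, 77:5079--5082, 1996.

\bibitem[Qin(2026)]{Qin}
S.~Qin. Transience of overlapping balanced excited random walks in dimensions at least three. arXiv:2611.41075, 2026.

\bibitem[Tim\'ar(2013)]{Timar}
\'A.~Tim\'ar. Boundary-connectivity via graph theory. \emph{Proc. Amer. Math. Soc.}, 141:475--480, 2013.

\bibitem[Wilson(1996)]{Wilson}
D.~B. Wilson. Generating random spanning trees more quickly than the cover time. In \emph{Proc. 28th ACM Symposium on Theory of Computing}, pages 296--303, 1996.

\bibitem[Zeitouni(2004)]{Zeitouni}
O.~Zeitouni. Random walks in random environment. In \emph{Lectures on Probability Theory and Statistics}, Lecture Notes in Math. 1837, pages 189--312. Springer, 2004.

\end{thebibliography}

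\end{document}
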